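\documentclass{amsart}
\usepackage{amssymb,enumerate}

\title[The canonical $p$-henselian valuation on arbitrary fields]{An explicit definition of the canonical $p$-henselian valuation on arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{MaiTheorem}[Thm]{Main Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Ex}{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Lring}{\mathcal{L}_{\mathrm{ring}}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
Jahnke and Koenigsmann proved that, with a necessary exception for $p=2$, one parameter-free formula defines the canonical $p$-henselian valuation on all fields which have characteristic $p$ or contain a primitive $p$th root of unity. We remove this hypothesis on the field, and we do so by an explicit formula. It is the disjunction of an $\exists\forall$-formula and an $\forall\exists$-formula, and we show that this complexity is optimal. As an application, the topology of any $t$-henselian field other than a separably or real closed one is induced by a valuation definable without parameters.
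\end{abstract}

\maketitle

\section{Introduction}

A valuation that governs the arithmetic of a field can often be recovered from addition and multiplication alone. The classical instances are Julia Robinson's formula for $\mathbb{Z}_p$ in $\mathbb{Q}_p$ and Ax's formula for $k[[t]]$ in $k((t))$; see \cite{FJ17} for a survey. Many of the general results of this kind, for example those in \cite{JK15a} and \cite{KRS24}, rest on a single theorem about $p$-henselian valuations.

Let $p$ be a prime and let $K(p)$ be the maximal Galois pro-$p$ extension of a field $K$. A valuation on $K$ is \emph{$p$-henselian} if it has only one prolongation to $K(p)$. Every field carries a distinguished one, the \emph{canonical $p$-henselian valuation} $v_K^p$. Following \cite{JK15b}, we say that a parameter-free formula $\phi(x)$ in the language of rings $\Lring$ defines $v_K^p$ \emph{as such} if it defines the valuation ring of $v_{K'}^p$ in every field $K'\equiv K$.

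Completing work of Koenigsmann \cite{Koe95}, Jahnke and Koenigsmann \cite{JK15b} showed that one formula defines $v_K^p$ as such, provided that $\ch(K)=p$ or $K$ contains a primitive $p$th root of unity $\zeta_p$. The only exception is that of a Euclidean residue field for $p=2$, where no formula does so. Their formula is obtained from Beth's theorem and is not exhibited. Under the same hypothesis, and again non-explicitly, Fehm and Jahnke \cite[Propositions 3.6 and 3.7]{FJ15} found an $\forall\exists$-definition for the fields in which $Kv_K^p$ is $p$-closed and an $\exists\forall$-definition for the others. Recent applications such as \cite{AHJKN26} still use the theorem with the root of unity.

For a henselian valuation, one can usually adjoin $\zeta_p$ and restrict afterwards. For a $p$-henselian valuation this fails, because it may split in $K(\zeta_p)$. Indeed, $v_{K(\zeta_p)}^p$ can be trivial while $v_K^p$ is not (see Section 3). We show that the hypothesis is nevertheless superfluous.

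\begin{MainTheorem}
For every prime $p$, let $\phi_p(x)$ be the parameter-free $\Lring$-formula written down in Section 3. For an arbitrary field $K$, the following conditions are equivalent:
\begin{enumerate}
\item $\phi_p$ defines $v_K^p$ as such.
\item Some parameter-free formula defines $v_K^p$ as such.
\item $p$ is odd or $Kv_K^p$ is not Euclidean.
\end{enumerate}
The formula $\phi_p$ is the disjunction of an $\exists\forall$-formula and an $\forall\exists$-formula. No conjunction of two such formulas has the same property.
\end{MainTheorem}

In particular, for odd $p$ one formula defines $v_K^p$ on all fields. The proof that $\phi_p$ defines $v_K^p$ is algebraic and uses neither Beth's theorem nor compactness.

Three of its ingredients come from earlier work. We describe cyclic extensions without roots of unity by the classical method of Albert, in the form used by Saltman \cite[\S2]{Sal82}. The idea of detecting $p$-henselian valuations through $V$-topologies is taken from \cite{Koe95}. The descent in Proposition \ref{small} is modelled on \cite[Lemmas 4.3 and 4.5]{JK15b}; we add a trace argument that makes it work without $\zeta_p$. The remaining ingredient is a set $B$ which lies in every $p$-henselian valuation ring and contains one factor of each factorization of certain elements (Lemma \ref{dich}). This property forces a fixed number of sums and products of elements of $B$ to suffice (Lemma \ref{gen}).

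Section 2 collects what we need about $p$-henselian valuations and cyclic extensions. Section 3 contains the formula, some consequences and the lower bound on the complexity. Section 4 proves that the formula is correct. In Section 5 we remove the parameters from \cite[Theorem 5.2]{JK15b}: every $t$-henselian field that is neither separably nor real closed has a $\emptyset$-definable valuation inducing its topology.

\section{$p$-henselian valuations and cyclic extensions}

We fix a prime $p$. A \emph{cyclic extension} will always mean a Galois extension of degree $p$. A field is \emph{$p$-closed} if it has none, and it is \emph{$p$-henselian} if it has a non-trivial $p$-henselian valuation. A field is \emph{Euclidean} if it has an ordering in which all positive elements are squares. We put $\wp(y)=y^p-y$.

A valuation $v$ on $K$ has valuation ring $\cO_v$, maximal ideal $\fm_v$, value group $vK$ and residue field $Kv$. Residues are denoted by a bar. We tacitly extend $v$ to the algebraic closure of $K$ and write $K^h$ for the corresponding henselization. By \emph{weak approximation} we mean that for pairwise incomparable $v_1,\dots,v_r$ the map $\bigcap_i\cO_{v_i}\to\prod_i Kv_i$ is surjective \cite[Theorem 3.2.7]{EP05}.

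The following facts hold over every field; see \cite{Koe95}, \cite[\S4.2]{EP05} and \cite[\S2]{JK15b}.

\begin{Prop}\label{facts}
\begin{enumerate}
\item A valuation on $K$ is $p$-henselian if and only if it extends uniquely to every cyclic extension, that is, if and only if $K^h$ contains no cyclic extension of $K$. Coarsenings and compositions of $p$-henselian valuations are $p$-henselian.
\item {\rm(Br\"ocker \cite{Bro76})} A field with two independent non-trivial $p$-henselian valuations is $p$-closed.
\item If some $p$-henselian valuations on $K$ have $p$-closed residue field, then one of them coarsens all the others. If there are none, then one $p$-henselian valuation refines all the others. This valuation is called $v_K^p$. It is comparable with every $p$-henselian valuation, and it is non-trivial exactly when $K$ is $p$-henselian and not $p$-closed.
\end{enumerate}
\end{Prop}

Suppose that $\ch(K)\neq p$. We consider the algebra
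\[
L=K[Z]/(1+Z+\dots+Z^{p-1})=K[z].
\]
For $1\le j\le p-1$, let $\tau_j$ be its automorphism $z\mapsto z^j$. For $b\in L$ put
\[
N(b)=\prod_j\tau_j(b),\qquad \Tr(b)=\sum_j\tau_j(b),\qquad M(b)=\prod_j\tau_j(b)^{j^{p-2}}.
\]
Then $N(b)$ and $\Tr(b)$ lie in $K$. Fix a primitive $p$th root of unity $\zeta$ in the algebraic closure, and let $b_j\in K(\zeta)$ be the image of $b$ under $z\mapsto\zeta^j$. The algebra $L$ is a product of copies of $K(\zeta)$. Hence $b$ lies in the group $L^{\times p}$ of $p$th powers of units if and only if all $b_j$ lie in $K(\zeta)^{\times p}$. Since $j^{p-2}$ is inverse to $j$ modulo $p$, every $b\in L^\times$ satisfies
\begin{equation}\label{M}
\tau_jM(b)\equiv M(b)^j,\qquad M(M(b))\equiv M(b)^{-1}\pmod{L^{\times p}}.
\end{equation}

\begin{Def}
If $\ch(K)\ne p$, put
\[
A=\{a\in L^\times\setminus L^{\times p}\mid aM(a)\in L^{\times p}\},\qquad a^*=a^{-1},\qquad s(a)=\frac{p^p}{N(a-1)}.
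\]
If $\ch(K)=p$, put
\[
A=K\setminus\wp(K),\qquad a^*=-a,\qquad s(a)=a^{-1}.
\]
In both cases let $c(a)=s(a)s(a^*)$ for $a\in A$. We write $A(K)$ if the field is in doubt.
\end{Def}

Part (2) of the next lemma shows that $N(a-1)\neq0$ for $a\in A$, so that $s(a)$ is defined.

\begin{Lem}\label{kummer}
Let $\ch(K)\neq p$.
\begin{enumerate}
\item If $b\in L^\times$, then $M(b)\in A\cup L^{\times p}$. If $a\in A$, then $a^{\pm1}L^{\times p}\subseteq A$ and $M(a)\notin L^{\times p}$.
\item For $a\in A$ there is a cyclic extension $E/K$ with $E(\zeta)=K(\zeta,\sqrt[p]{a_j})$ for all $j$.
\item Let $E/K$ be cyclic with generating automorphism $\sigma$. Let $\alpha\in E$ be such that $\theta_j=\sum_{i=0}^{p-1}\zeta^{-ij}\sigma^i(\alpha)$ is non-zero for $1\le j\le p-1$. Then there is $a\in A$ with $a_j=\theta_j^p$ for all $j$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) follows from \eqref{M} and the multiplicativity of $M$.

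(2) As $a\equiv M(a^{-1})$, we get $a_j\equiv a_1^j$ modulo $K(\zeta)^{\times p}$ from \eqref{M}. So no $a_j$ is a $p$th power, and all of them give the same Kummer extension $F=K(\zeta,\theta)$, where $\theta^p=a_1$. An automorphism of $K(\zeta)/K$ with $\zeta\mapsto\zeta^j$ sends $a_1$ to $a_j$. It therefore extends to $F$ by $\theta\mapsto d\theta^j$ for some $d\in K(\zeta)$, and this extension commutes with $\theta\mapsto\zeta\theta$. Thus $F/K$ is abelian of degree $p[K(\zeta):K]$. Take for $E$ its subfield of degree $p$.

(3) The element $\theta=\sum_i z^{-i}\sigma^i(\alpha)$ is a unit of $L\otimes_KE$, and $\sigma\tau_j(\theta)=z^j\tau_j(\theta)$. Hence $a=\theta^p$ and $\theta M(\theta)$ are fixed by $\sigma$ and lie in $L^\times$. This gives $aM(a)\in L^{\times p}$. If we extend $\sigma$ to $E(\zeta)$ by fixing $\zeta$, then $\sigma(\theta_1)=\zeta\theta_1$. So $\theta_1\notin K(\zeta)$ and $a\notin L^{\times p}$.
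\end{proof}

A normal basis generator satisfies the hypothesis of (3). Together with Artin--Schreier theory, this shows in every characteristic that $A=\emptyset$ if and only if $K$ is $p$-closed.

Now let $v$ be a valuation on $K$, where $\ch(K)\neq p$. Put $\lambda=\zeta-1$ and $\ell=v(\lambda)$. Then $v(\zeta^j-1)=\ell$ for $1\le j\le p-1$, and $v(p)=(p-1)\ell$. We have
\begin{equation}\label{P}
(1+\lambda Y)^p=1+\lambda^pP(Y),\qquad P(Y)=Y^p+\sum_{i=1}^{p-1}\binom{p}{i}\lambda^{i-p}Y^i.
\end{equation}
The polynomial $P$ has coefficients in $\mathbb{Z}[\zeta]$ and is congruent to $Y^p-Y$ modulo $\lambda$. By Hensel's lemma, for $t\in K^h(\zeta)$ the element $1+\lambda^pt$ is a $p$th power in $K^h(\zeta)$ whenever $v(t)>0$. If $\ch(Kv)=p$ and $v(t)\geq0$, it is a $p$th power there if and only if $\bar t\in\wp(K(\zeta)v)$.

\section{The main theorem and its consequences}

For subsets $X,Y$ of a field, $X\pm Y$ and $XY$ denote the sets of elements $x\pm y$ and $xy$ with $x\in X$ and $y\in Y$. No ideal or ring generation is implied.

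\begin{Def}
If $\ch(K)=p$, let $S=\{0\}\cup s(A)$. Otherwise let
\[
S=\{0\}\cup\bigl\{s(a)/x\bigm| a\in A,\ x\in K^\times,\ M(1+x(a-1))\notin L^{\times p}\bigr\}.
\]
In both cases put
\[
C=c(A),\qquad B=S-S,\qquad R=B(BB+BB).
\]
Let $\mu_p(x)$ be the formula $x^{4p^2}\in CR$, and let
\[
\phi_p(x):\qquad \mu_p(x)\ \vee\ \neg\,\exists y\,\bigl(xy=1\wedge\mu_p(y)\bigr).
\]
\end{Def}

Elements of $L$ are $(p-1)$-tuples over $K$, and the product of $L$ as well as $M$ and $N$ are given by polynomials over $\mathbb{Z}$. The case distinction on the characteristic is quantifier-free. Universal quantifiers are needed in $\mu_p$ only to say that an element lies outside $L^{\times p}$ or $\wp(K)$. Hence $\mu_p$ is a parameter-free $\exists\forall$-formula, and $\phi_p$ is the disjunction of an $\exists\forall$-formula and an $\forall\exists$-formula.

For instance, if $p=2\neq\ch(K)$ and $K\ne K(2)$, then
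\[
S=\{0\}\cup\Bigl\{\frac{4}{b-1}\Bigm| b\in K\setminus K^{\times2}\Bigr\},\qquad C=\Bigl\{\frac{-16a}{(a-1)^2}\Bigm| a\in K^\times\setminus K^{\times 2}\Bigr\}.
\]

\begin{MaiTheorem}\label{main}
For any field $K$, the following conditions are equivalent:
\begin{enumerate}
\item $\phi_p$ defines $v_K^p$ as such.
\item Some parameter-free formula defines $v_K^p$ as such.
\item $p$ is odd or $Kv_K^p$ is not Euclidean.
\end{enumerate}
Suppose that they hold and that $K\neq K(p)$, and write $v=v_K^p$. If $Kv$ is $p$-closed, then $\mu_p(K)=\fm_v$. Otherwise $\mu_p(K)=R=\cO_v$.
\end{MaiTheorem}

The theorem cannot be obtained by restricting $v^p_{K(\zeta_p)}$ to $K$.

\begin{Ex}
Let $p$ be odd and let $q\equiv1\pmod p$ be a prime. Let $K$ be a decomposition field of the $q$-adic valuation in $\mathbb{Q}(p)$, with its valuation $v$. Then $v$ is $p$-henselian with residue field $\mathbb{F}_q$, so $v=v_K^p$. Neither $K$ nor $K(\zeta_p)$ is $p$-closed. As $\zeta_p\in\mathbb{Q}_q$, there are $p-1$ conjugate prolongations of $v$ to $K(\zeta_p)$.

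Suppose that $w$ is a non-trivial $p$-henselian valuation on $K(\zeta_p)$. Its restriction to $K$ is $p$-henselian, because $[K(\zeta_p):K]$ is prime to $p$. On these fields, distinct non-trivial valuations are independent. So $w$ restricts to $v$ by Proposition \ref{facts}(2). But then $w$ has $p-1$ distinct $p$-henselian conjugates, contradicting the same statement. Hence $v^p_{K(\zeta_p)}$ is trivial.
\end{Ex}

The following consequence removes the roots of unity from \cite[Corollary 2.2]{Koe95}. It is what one needs to justify, over an arbitrary field, the Beth argument recalled in \cite[Example 1.1]{Ans26}.

\begin{Cor}
Let $p$ be odd. A field $K$ is $p$-henselian and not $p$-closed if and only if $K\models\exists x\,\neg\phi_p(x)$. In particular, these fields form a finitely axiomatizable class.
\end{Cor}

\begin{proof}
By Theorem \ref{main}, the sentence says that $v_K^p$ is non-trivial.
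\end{proof}

Examples in \cite[\S3]{FJ15} show that neither an $\exists\forall$-formula nor an $\forall\exists$-formula can replace $\phi_p$. We use the same preservation argument, which is the easy direction of Prestel's criterion \cite{Pre15}, to exclude their conjunctions as well.

\begin{Prop}\label{optimal}
Let $F$ be an algebraically closed field. No conjunction of an $\exists\forall$-formula and an $\forall\exists$-formula defines $v_K^p$ on all fields $K\supseteq F$.
\end{Prop}

\begin{proof}
Order $\mathbb{Q}\times\mathbb{Z}$ lexicographically, so that $\{0\}\times\mathbb{Z}$ is convex. Consider
\[
K_1=F((t^{\mathbb{Q}\times\{0\}}))\ \subseteq\ K_2=F((t^{\mathbb{Q}\times\mathbb{Z}}))\ \subseteq\ K_3=K_2(Y).
\]
As $K_1$ is algebraically closed, it is existentially closed in $K_2$, and $v_{K_1}^p$ is trivial. As $K_2$ is infinite, it is existentially closed in $K_3$. The field $K_3$ is hilbertian, so $v_{K_3}^p$ is trivial by \cite[Lemma 3.2]{JK15a}.

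The power series valuation on $K_2$ is henselian with residue field $F$. Its proper coarsenings have residue fields $F((t^{\mathbb{Z}}))$ and $K_2$, which are not $p$-closed. So it equals $v_{K_2}^p$.

Thus $x=t^{(-1,0)}$ lies in the canonical valuation rings of $K_1$ and $K_3$, but not in that of $K_2$. However, an $\exists\forall$-formula satisfied by $x$ in $K_1$ is satisfied by $x$ in $K_2$, and so is an $\forall\exists$-formula satisfied by $x$ in $K_3$.
\end{proof}

\section{Proof of the main theorem}

We first relate the sets $S$, $B$ and $C$ to $p$-henselian valuations. Note that $s(A)\subseteq S\subseteq B$; in characteristic different from $p$, take $x=1$ in the definition of $S$.

\begin{Lem}\label{integral}
Let $v$ be $p$-henselian. Then $S$, $B$, $C$ and $R$ are contained in $\cO_v$. If $\ch(K)\neq p$ and $a\in A$, then no $a_j$ is a $p$th power in $K^h(\zeta)$, and all summands in
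\begin{equation}\label{sum}
v(s(a))=\sum_j\bigl(p\ell-v(a_j-1)\bigr)
\end{equation}
are non-negative.
\end{Lem}

\begin{proof}
For the first assertion it suffices to treat $S$. If $\ch(K)=p$ and $a\in A$, then $X^p-X-a$ has no root in $K^h$, so $v(a)\le0$.

Let $\ch(K)\neq p$ and $a\in A$. The field $E$ from Lemma \ref{kummer}(2) is not contained in $K^h$, hence not in $K^h(\zeta)$. So no $a_j$ is a $p$th power in $K^h(\zeta)$, and $v(a_j-1)\le p\ell$ for all $j$.

Now let $x\in K^\times$ and $b=1+x(a-1)$ with $M(b)\notin L^{\times p}$. Suppose that $v(b_j-1)>p\ell$ for all $j$. Then $b$ is a unit, so $M(b)\in A$. But $M(b)_1$ is a product of powers of the $b_j$ and is therefore a $p$th power in $K^h(\zeta)$, a contradiction. Hence $v(x(a_j-1))\le p\ell$ for some $j$. This gives $v(xN(a-1))\le(p-1)p\ell=v(p^p)$, that is, $s(a)/x\in\cO_v$.
\end{proof}

\begin{Lem}\label{dich}
If $u,u'\in K$ and $uu'\in C$, then $u\in B$ or $u'\in B$.
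\end{Lem}

\begin{proof}
Write $uu'=ss'$ with $s=s(a)$, $s'=s(a^*)$ and $a\in A$. If $u=-s$, then $u\in B$. Otherwise $x=s/(u+s)$ is different from $0$ and $1$, and
\[
u=\frac{s}{x}-s,\qquad u'=\frac{s'}{1-x}-s'.
\]
So it is enough to see that $s/x\in S$ or $s'/(1-x)\in S$. If $\ch(K)=p$, this follows from $xa=a+(1-x)a^*$ and $a\notin\wp(K)$. If $\ch(K)\neq p$, it follows from
\[
1+x(a-1)=a\bigl(1+(1-x)(a^*-1)\bigr)
\]
and $M(a)\notin L^{\times p}$.
\end{proof}

\begin{Lem}\label{lift}
Let $(K,v)$ be a valued field with residue field $k$, and let $\alpha\in A(k)$. Then there is $a\in A(K)$ such that $s(a)$ and $s(a^*)$ are units of $\cO_v$ and the residue of $s(a)$ is $s(\alpha)$ or $\pm s(\alpha)^{p-1}$.
\end{Lem}

\begin{proof}
If $\ch(K)=p$, take any lift of $\alpha$. In the other cases we use that $[K(\zeta)v:k]<p$. An irreducible polynomial of degree $p$ over a subfield of $K(\zeta)v$ containing $k$ thus has no root in $K(\zeta)v$.

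Let $\ch(k)\neq p$. Write $\alpha=M(\beta)\delta^p$ with units $\beta,\delta$ of the algebra $k[z]$. Lift them to units $b,d$ of $\cO_v[z]$ and put $a=M(b)d^p$. The residue of $a_1$ is not a $p$th power in $k(\bar\zeta)$, hence not in $K(\zeta)v$. So $a\in A(K)$ by Lemma \ref{kummer}(1). The elements $s(a)$ and $s(a^*)$ reduce to $s(\alpha)$ and $s(\alpha^*)$.

Finally, let $\ch(K)=0$ and $\ch(k)=p$. Lift $\alpha$ to $t\in\cO_v$ and put $a=M(1+(z-1)^pt)$. We have $(\zeta^j-1)^p\equiv j\lambda^p$ modulo $\lambda^{p+1}$, so
\[
a_1\equiv1+\sum_j j^{p-1}\lambda^pt\equiv1-\lambda^pt\pmod{\lambda^{p+1}}.
\]
The same holds with $\zeta^j$ in place of $\zeta$. Thus $a_j=1+(\zeta^j-1)^pt_j$ with $\bar t_j=-\alpha$. As $-\alpha\notin\wp(K(\zeta)v)$, we get $a\in A(K)$. Moreover, $s(a)=\pm\prod_jt_j^{-1}$ has residue $\pm s(\alpha)^{p-1}$, and $s(a^*)=\pm N(a)s(a)$ is a unit as well.
\end{proof}

\begin{Cor}\label{unit}
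Let $v$ be $p$-henselian. Then $C$ contains a unit of $\cO_v$ if and only if $Kv$ is not $p$-closed.
\end{Cor}

\begin{proof}
One direction follows from Lemma \ref{lift}. Conversely, let $c(a)$ be a unit. Then $s(a)$ and $s(a^*)$ are units by Lemma \ref{integral}. If $\ch(K)=p$, then $a$ is a unit, and $\bar a\notin\wp(Kv)$ because $a\notin\wp(K^h)$.

If $\ch(K)\neq p$, then \eqref{sum} gives $v(a_1-1)=v(a_1^{-1}-1)=p\ell$. So $a_1$ and $t=(a_1-1)/\lambda^p$ are units. Consider $X^p-\bar a_1$ if $\ch(Kv)\neq p$, and $X^p-X-\bar t$ otherwise. By Lemma \ref{integral} and Hensel's lemma, this polynomial has no root in $K(\zeta)v$. It has one in $E(\zeta)v$, where $E$ is as in Lemma \ref{kummer}(2). So $p$ divides the separable degree of $E(\zeta)v/Kv$. Since $[E(\zeta):E]<p$, it divides the separable degree of the normal extension $Ev/Kv$. This extension is therefore cyclic.
\end{proof}

Next comes a converse to Lemma \ref{integral}. In characteristic $p$, part (1) is the criterion of Chatzidakis and Perera \cite{CP15}.

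\begin{Lem}\label{bounded}
Let $k$ be a field.
\begin{enumerate}
\item A valuation $u$ on $k$ with $s(A(k))\subseteq\cO_u$ is $p$-henselian.
\item If $s(A(k))$ is bounded for a non-trivial absolute value, then no cyclic extension of $k$ embeds over $k$ into the completion $\hat k$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Suppose that $u$ splits in a cyclic extension $E$ with generating automorphism $\sigma$. Weak approximation gives $\alpha\in E$ with $u(\alpha-1)>0$ and $u(\sigma^i\alpha)>0$ for $1\le i\le p-1$. Dividing $\alpha$ by its trace, we may assume that this trace is $1$.

If $\ch(k)\neq p$, the elements from Lemma \ref{kummer}(3) are
\[
\theta_j=1+\sum_{i=1}^{p-1}(\zeta^{-ij}-1)\sigma^i(\alpha),
\]
so $u(\theta_j-1)>u(\lambda)$. By \eqref{P}, the corresponding $a\in A(k)$ satisfies $u(a_j-1)>p\,u(\lambda)$ for all $j$. If $\ch(k)=p$, put $\theta=-\sum_{i=1}^{p-1}i\,\sigma^i(\alpha)$. Then $\sigma(\theta)=\theta+1$, so $a=\wp(\theta)$ lies in $A(k)$, and $u(a)>0$. In both cases $u(s(a))<0$, a contradiction.

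(2) Suppose that $E\subseteq\hat k$ is cyclic. Then $\alpha\mapsto(\sigma^i\alpha)_i$ has dense image in $\hat k^p$. Choose $\alpha$ of trace $1$ whose image is close to $(1,0,\dots,0)$. The construction in (1) gives $a\in A(k)$ with all $a_j$ arbitrarily close to $1$, respectively with $a$ arbitrarily close to $0$. So $s(A(k))$ is unbounded.
\end{proof}

The next lemma is independent of $p$ and will be used again in Section 5. Recall that a \emph{$V$-topology} on a field $k$ is given by a filter base $\mathcal{N}$ of subsets of $k$ with $\bigcap\mathcal{N}=\{0\}\notin\mathcal{N}$ and the following property. For all $U\in\mathcal{N}$ and $x\in k$ there is $V\in\mathcal{N}$ such that $V-V$, $VV$ and $xV$ lie in $U$, and such that $yy'\in V$ implies $y\in U$ or $y'\in U$. By the theorem of D\"urbaum--Kowalsky and Fleischer, every $V$-topology is induced by a non-trivial absolute value or a non-trivial valuation (\cite[Theorem 3.1]{PZ78}, \cite[Appendix B]{EP05}).

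\begin{Lem}\label{gen}
Let $(K,v)$ be a valued field, let $c\in\cO_v^\times$, and let $X\subseteq\cO_v$ satisfy $0\in X=-X$. Assume that $uu'=c$ implies $u\in X$ or $u'\in X$. Then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\cO_v=X(XX+XX)$.
\item The image $\bar X$ of $X$ in $Kv$ lies in a valuation ring of $Kv$ other than $Kv$.
\item $\bar X$ is bounded for a non-trivial absolute value on $Kv$.
\end{enumerate}
\end{Lem}

\begin{proof}
The assumption shows that $\fm_v\subseteq X$ and that $X$ contains a unit $x_0$, namely $1$ or $c$. Suppose that $d\in\cO_v$ does not lie in $X(XX+XX)$, and put $e=d/c$. For non-zero $y\in XX+XX$ we have $d/y\notin X$, hence $y/e\in X$. So $XX+XX\subseteq eX$. Taking $y=x_0^2$, we see that $e$ and $d$ are units.

Furthermore, $\bar d\notin\bar X\bar X\bar X$. Otherwise $d=x_1x_2x_3+m$ with units $x_1,x_2,x_3\in X$ and $m\in\fm_v$, and then
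\[
d=x_1\Bigl(x_2x_3+x_0\cdot\frac{m}{x_0x_1}\Bigr)\in X(XX+XX).
\]

From now on we work in $k=Kv$. We write $D=\bar X$ and omit the bars on $c,d,e,x_0$. Thus
\[
DD+DD\subseteq eD,\qquad d\notin DDD,\qquad\text{and}\qquad uu'=c\ \Longrightarrow\ u\in D\text{ or }u'\in D.
\]
By the first property, the quotients of elements of $D$ form a subfield $F$ of $k$. By the third, $k=x_0F\cup(c/x_0)F$. A group is not the union of two proper subgroups, so $k=F$.

We claim that the sets $xD$ with $x\in k^\times$ define a $V$-topology. Given $x,x'\in k^\times$, the equality $k=F$ provides a non-zero $y\in xD\cap x'D$. Then $(y/e)D\subseteq xD\cap x'D$, so we have a filter base. No member is $\{0\}$, and the intersection is $\{0\}$ because $D\neq k$.

We have $D-D\subseteq(e/x_0)D$. If $V\subseteq D\cap(x/e)D$, then $VV\subseteq xD$. The condition on scalar multiples is clear. Finally, let $y,y'\notin D$, so that $c/y$ and $c/y'$ lie in $D$. If $yy'=(c^2/d)y''$ with $y''\in D$, then $d=(c/y)(c/y')y''\in DDD$, which is false. So the last axiom holds for $U=xD$ with $V=(x^2c^2/d)D$. This proves the claim.

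If the topology comes from an absolute value, then some $xD$ lies in the unit ball, and (c) holds. If it comes from a valuation $u$, then $yD\subseteq\cO_u$ for some non-zero $y\in\fm_u$. If $\cO_u[y^{-1}]\neq k$, then (b) holds. Otherwise the multiples of $u(y)$ are cofinal in $uk$. Dividing by the largest convex subgroup not containing $u(y)$, we obtain a rank one coarsening of $u$, and (c) holds.
\end{proof}

These lemmas suffice when $Kv_K^p$ is not $p$-closed. In the other case we need elements of $C$ of small positive value. We use the following form of approximation.

\begin{Lem}\label{approx}
Let $v_1,\dots,v_r$ be the prolongations of $v$ to a finite extension $F$ of $K$. Let $\Delta'$ be a non-zero archimedean convex subgroup of the divisible hull of $vK$. Given $y_1,\dots,y_r\in F^\times$ with $v_i(y_i)\in\Delta'$, there is $y\in F^\times$ with $v_i(y/y_i-1)>0$ for all $i$.
\end{Lem}

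\begin{proof}
Put $\cO'=\bigcap_i\cO_{v_i}$. Choose $x\in K$ with $v(x)\in\Delta'$ and $v_i(xy_i)\geq0$ for all $i$. Since $\cO_{v_i}$ is a localization of $\cO'$, weak approximation gives $g_i\in\cO'$ with $v_i(g_i-1)>0$ and $xy_ig_i\in\cO'$. It also gives $e_i\in\cO'$ with $v_i(e_i-1)>0$ and $v_h(e_i)>0$ for $h\neq i$. Every positive value has a multiple exceeding any given element of $\Delta'$. So $y=\sum_ie_i^ng_iy_i$ works for large $n$.
\end{proof}

\begin{Prop}\label{small}
Let $v$ be a $p$-henselian valuation on $K$ such that no proper coarsening of $v$ has $p$-closed residue field. Then for every non-zero $x\in\fm_v$ there is $c\in C$ with $v(c)\le p(p-1)v(x)$.
\end{Prop}

\begin{proof}
Put $\gamma=v(x)$. In mixed characteristic $(0,p)$ we may assume $\gamma\le v(p)$, replacing $x$ by $p$ if necessary. Let $\Delta$ be the convex subgroup of $vK$ generated by $\gamma$.

By Corollary \ref{unit}, applied to the coarsenings of $v$, every non-zero convex subgroup of $vK$ contains the value of an element of $C$. If $\Delta$ has a non-zero proper convex subgroup, this gives $c\in C$ with $v(c)<\gamma$. So we may assume that $\Delta$ is archimedean. Let $\Delta'$ be its divisible hull, and fix $a\in A$ with $v(c(a))\in\Delta$.

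For positive $\varepsilon\in\Delta'$, consider the group
\[
G_\varepsilon=K^{\times p}\cdot\{1+e\mid e\in K,\ v(e)\geq\varepsilon\}.
\]
We observe:
\begin{quote}
$(*)$ If $G_\varepsilon$ contains all $t\in K$ with $-\gamma\le v(t)\le-\gamma/2$, then it contains all $t\in K$ with $v(t)\in\Delta$.
\end{quote}
Indeed, $x^{-1}\in G_\varepsilon$, so we may assume $-\gamma\le v(t)<0$. Then $t$ or $(xt)^{-1}$ has its value in the given interval.

\medskip
\emph{Case 1: $\ch(K)=p$.} If some $a'\in A$ has $v(a')\geq-\gamma$, then $v(c(a'))\le2\gamma$ and we are done. Suppose not. Then every $t$ with $-\gamma\le v(t)\le-\gamma/2$ has the form $y^p-y$, where $v(y)=v(t)/p\geq v(t)+\gamma/4$. So $(*)$ applies to $\varepsilon=\gamma/4$.

We have $v(a)\in\Delta$ and $v(a)<-\gamma$. Hence there is $y\in K$ with $v(a-y^p)\geq v(a)+\gamma/4$. Then $a-\wp(y)$ lies in $A$ and has value at least $v(a)+\gamma/4$. As $\Delta'$ is archimedean, finitely many repetitions give an element of $A$ of value at least $-\gamma$, a contradiction.

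\medskip
From now on let $\ch(K)\neq p$. By \eqref{sum}, applied to $a$ and $a^{-1}$, we have
\begin{equation}\label{inDelta}
p\ell-v(a_j-1)\in\Delta'\qquad\text{and}\qquad v(a_j)=v(a_j-1)-v(a_j^{-1}-1)\in\Delta'
\end{equation}
for all $j$. The maps $b\mapsto v(b_j)$ are, possibly with repetitions, the prolongations of $v$ to the field factors of $L$. We shall apply Lemma \ref{approx} to each factor.

\medskip
\emph{Case 2: $\ch(Kv)\neq p$.} Here $\ell=0$. For every $a'\in A$, Lemma \ref{integral} gives $v(a'_j-1)=\min\{0,v(a'_j)\}$, and hence $v(c(a'))=\sum_j|v(a'_j)|$. Approximating suitable powers of $x$, we find $d\in L^\times$ such that $a'=ad^p$ satisfies $|v(a'_j)|\le p\gamma$ for all $j$. Then $v(c(a'))\le p(p-1)\gamma$.

\medskip
\emph{Case 3: $\ch(K)=0$ and $\ch(Kv)=p$.} Put $\pi=z-1\in L^\times$. For $t\in L$ write $\nu(t)=\min_jv(t_j)$ and $[t]=1+\pi^pt$. For $\rho\in\Delta'$ with $0<\rho<p\ell$, let
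\[
D_\rho=\{t\in L\mid\nu(t)\geq-\rho\},\qquad U_\rho=\{[t]\mid t\in D_\rho\}.
\]
Then $U_\rho$ is a subgroup of $L^\times$ which is stable under all $\tau_j$. The group
\[
T=\{b\in L^\times\mid M(b)\in L^{\times p}\}
\]
is disjoint from $A$. By \eqref{M}, it contains $L^{\times p}$ and $bM(b)$ for every $b\in L^\times$.

If there is $b\in U_\gamma\setminus T$, then $M(b)\in A\cap U_\gamma$. Now \eqref{sum} gives $v(c(M(b)))\le2(p-1)\gamma$, and we are done. So we assume $U_\gamma\subseteq T$ and derive a contradiction.

For $0<\varepsilon\le\min\{\ell,\,p\ell-\rho,\,\rho/2\}$ we have the following rules.
\begin{enumerate}[(i)]
\item The map $t\mapsto[t]$ induces an isomorphism $D_\rho/D_{\rho-\varepsilon}\to U_\rho/U_{\rho-\varepsilon}$.
\item If $t\in D_\rho$, then $M([t])\equiv[\Tr(t)]$ modulo $U_{\rho-\varepsilon}$.
\item If $\nu(y)\geq-\rho/p$, then $(1+\pi y)^p\equiv[y^p]$ modulo $U_{\rho-\varepsilon}$.
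\end{enumerate}
Rule (i) follows from $[t][t']=[t+t'+\pi^ptt']$. For (ii), note that $\tau_j[t]=[e_j\tau_j(t)]$, where $e_j=(\tau_j(\pi)/\pi)^p$ satisfies $\nu(e_j-j)\geq\ell$. Then use (i) and $j^{p-1}\equiv1\pmod p$. For (iii), expand as in \eqref{P}. For $1\le i\le p-1$ we have
\[
\nu\Bigl(\tbinom{p}{i}\pi^{i-p}y^i\Bigr)\geq(i-1)\ell-i\rho/p\geq-\rho/p\geq-\rho+\varepsilon.
\]

\emph{Claim 1: For $\varepsilon_0=\min\{\ell,\gamma/4\}$, the group $G_{\varepsilon_0}$ contains all $t\in K$ with $v(t)\in\Delta$.}

By $(*)$ we may assume that $v(t)=-\rho$ with $\gamma/2\le\rho\le\gamma$. Since $\gamma\le(p-1)\ell$, the rules apply to $\rho$ and $\varepsilon_0$. As $[t]\in T$, we can write $M([t])=(1+\pi y)^p$ with $y\in L$. This element lies in $U_\rho$, and $P$ is monic with integral coefficients, so $\nu(y)\geq-\rho/p$. Rules (i)--(iii) give
\[
y^p\equiv\Tr(t)=(p-1)t\equiv-t\pmod{D_{\rho-\varepsilon_0}}.
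\]
The difference $\Tr(y)^p-\Tr(y^p)$ has value at least $v(p)-\rho$. Hence
\[
\Tr(y)^p\equiv\Tr(y^p)\equiv-(p-1)t\equiv t\pmod{D_{\rho-\varepsilon_0}}.
\]
As $\Tr(y)\in K$, this proves the claim.

\emph{Claim 2: $U_{\rho_0}\subseteq T$ for all $\rho_0\in\Delta'$ with $0<\rho_0<p\ell$.}

Put $\varepsilon=\min\{\varepsilon_0,p\ell-\rho_0\}$. As $\Delta'$ is archimedean and $U_\gamma\subseteq T$, it suffices to show $U_\rho\subseteq T\cdot U_{\rho-\varepsilon}$ for $\gamma<\rho\le\rho_0$. The rules apply to these $\rho$ and $\varepsilon$. Let $b=[t]\in U_\rho$. Then $b\equiv M(b)^{-1}$ modulo $T$, and by (ii) we have $M(b)^{-1}\equiv[t']$ modulo $U_{\rho-\varepsilon}$, where $t'=-\Tr(t)\in K\cap D_\rho$.

If $v(t')\geq0$, then $[t']\in U_{\rho-\varepsilon}$. Otherwise Claim 1 gives $y\in K$ with $v(y)\geq-\rho/p$ and $t'\equiv y^p$ modulo $D_{\rho-\varepsilon}$. By (iii), $[t']$ is congruent to $(1+\pi y)^p\in T$ modulo $U_{\rho-\varepsilon}$. This proves the claim.

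If $\ell\notin\Delta'$, then every element of $\Delta'$ is less than $p\ell$. By \eqref{inDelta}, $a$ lies in some $U_\rho$. Claim 2 then gives $a\in T$, which is impossible.

Finally, let $\ell\in\Delta'$. By Claim 1, $\Delta$ is $p$-divisible and $Kv$ is perfect. Let $w$ be a prolongation of $v$ to a factor $F$ of $L$. Then $Fw$ is perfect. The group $wF\cap\Delta'$ contains $\Delta$ with index less than $p$, so it is $p$-divisible too. By \eqref{inDelta}, the component of $a$ in $F$ is therefore the product of an element of $1+\fm_w$ and the $p$th power of an element with value in $\Delta'$. Lemma \ref{approx} yields $d\in L^\times$ with $\nu(ad^{-p}-1)>0$. As $p\ell\in\Delta'$, the element $ad^{-p}$ lies in some $U_\rho$. Again Claim 2 gives $a\in T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2). For odd $p$, condition (3) always holds. For $p=2$, the hypothesis of \cite[Main Theorem]{JK15b} is satisfied by all fields, and that theorem shows that (2) and (3) are equivalent. In either case, (2) implies (3), and (3) is preserved under elementary equivalence. So it remains to prove that (3) implies $\phi_p(K)=\cO_v$ for $v=v_K^p$, together with the last assertions of the theorem.

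If $K$ is $p$-closed, then $v$ is trivial and $C=\emptyset$. So $\mu_p(K)=\emptyset$ and $\phi_p(K)=K$. Assume from now on that $K\neq K(p)$, and put $k=Kv$.

Suppose first that $k$ is $p$-closed. By Lemma \ref{integral} and Corollary \ref{unit}, we have $CR\subseteq\fm_v$, so $\mu_p(K)\subseteq\fm_v$. Clearly $0\in\mu_p(K)$. Let $x\in\fm_v$ be non-zero. Proposition \ref{small} gives $c\in C$ with $v(c)\le p(p-1)v(x)$, so $y=x^{4p^2-2}c^{-4}$ lies in $\fm_v$. Lemma \ref{dich} and $B\subseteq\cO_v$ imply $c\,\fm_v\subseteq B$. Therefore
\[
x^{4p^2}=c\cdot(cx)(cx)(cy)\in CR.
\]
Thus $\mu_p(K)=\fm_v$, and it follows that $\phi_p(K)=\cO_v$.

Now suppose that $k$ is not $p$-closed. Then $v$ is the finest $p$-henselian valuation on $K$, so $k$ has no non-trivial $p$-henselian valuation. By Corollary \ref{unit}, $C$ contains a unit. By Lemmas \ref{integral} and \ref{dich}, we can apply Lemma \ref{gen} to $X=B$. By Lemma \ref{lift}, for each $s\in s(A(k))$ one of $s$ and $s^{p-1}$ lies in $\bar B$.

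In case (b) of Lemma \ref{gen}, the set $s(A(k))$ therefore lies in a proper valuation ring of $k$. This contradicts Lemma \ref{bounded}(1). In case (c), the set $s(A(k))$ is bounded, so no cyclic extension of $k$ embeds into $\hat k$. If the absolute value is non-archimedean, then $\hat k$ contains a henselization, and the corresponding valuation is $p$-henselian, again a contradiction. If it is archimedean, then $\hat k$ has a cyclic extension because $k$ does. So $\hat k=\mathbb{R}$ and $p=2$. Every positive element of $k$ is then a square, since otherwise a quadratic extension would embed into $\mathbb{R}$. This contradicts (3).

Hence (a) holds, that is, $R=\cO_v$. As $C\subseteq\cO_v$ contains a unit, we get $CR=\cO_v$. Thus $\mu_p(K)=\cO_v$ and $\phi_p(K)=\cO_v$.
\end{proof}

\section{Parameter-free definitions on $t$-henselian fields}

A field $K$ that is not separably closed is \emph{$t$-henselian} if it is elementarily equivalent to a field with a non-trivial henselian valuation \cite{PZ78}. It then carries a unique $t$-henselian topology. This topology has a uniformly definable basis at $0$, and the same formula defines such a basis in every elementary extension (\cite[p.~203]{Pre91}, see also \cite[\S5]{JK15b}). In the presence of a non-trivial henselian valuation, it is the valuation topology.

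If $K$ is not real closed either, then the topology is induced by a definable valuation \cite[Theorem 5.2]{JK15b}. That theorem avoids parameters only when $K\ne K(p)$ for some $p$ or when the absolute Galois group of $K$ is small. We show that parameters are never needed. One cannot in addition require the valuation to be henselian, by the example in \cite[p.~338]{PZ78}.

\begin{Thm}\label{thens}
On every $t$-henselian field $K$ which is neither separably closed nor real closed, the $t$-henselian topology is induced by a $\emptyset$-definable valuation.
\end{Thm}

Fix $n\geq2$. We call a valuation \emph{henselian up to degree $n$} if it extends uniquely to every separable extension of degree at most $n$. This property is preserved under composition. Let $\Sigma(K)$ be the set of coefficients of the characteristic polynomials over $K$ of the elements
\[
\beta=\alpha^{[F:K]}/N_{F/K}(\alpha),
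\]
where $F/K$ is separable of degree at most $n$ and $\alpha\in F^\times$. This set is $\emptyset$-definable.

\begin{Lem}\label{sigma}
\begin{enumerate}
\item A valuation $u$ on $K$ is henselian up to degree $n$ if and only if $\Sigma(K)\subseteq\cO_u$.
\item An absolute value for which $\Sigma(K)$ is bounded extends uniquely to every separable extension of degree at most $n$.
\item For any valuation $v$ on $K$, each element of $\Sigma(Kv)$ is the residue of an element of $\Sigma(K)\cap\cO_v$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $u$ extends uniquely to $F$, then $\beta$ has value $0$ and is integral over $\cO_u$. If there are several prolongations, choose $\alpha$ with positive value at one of them and value $0$ at the others. Then $\beta$ has negative value at the others, so it is not integral.

(2) If there are several prolongations, choose $\alpha$ close to $0$ at one of them and close to $1$ at the others. Then $\beta$ is arbitrarily large at the others. But the roots of monic polynomials with bounded degree and bounded coefficients are bounded.

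(3) Lift the minimal polynomial of a primitive element to a monic $f\in\cO_v[X]$, and lift $\alpha$ to $\cO_v[X]/(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thens}]
The topology is uniformly definable, so we may pass to an elementary extension. Thus we assume that $K$ is $\omega$-saturated and has a non-trivial henselian valuation $w$. It suffices to find a non-trivial $\emptyset$-definable valuation comparable with $w$.

Let $i$ denote a square root of $-1$. By the Artin--Schreier theorem, $K(i)$ is not separably closed. So there are a prime $p$ and a finite separable extension $F_0/K$ with $i\in F_0$ and $F_0\neq F_0(p)$. Put $m=[F_0:K]$ and $n=mp$. We call a field $k$ \emph{almost closed} if every separable extension of $k$ of degree at most $n$ is contained in $k(i)$.

\medskip
\emph{Case 1: Some valuation $u$ on $K$ is henselian up to degree $n$ and has almost closed residue field.} Let $F/K$ be separable of degree at most $m$, with $i\in F$. The unique prolongation of $u$ to $F$ is $p$-henselian. Its residue field $Fu$ contains $i$. A cyclic extension of $Fu$ would have degree at most $n$ over $Ku$ and would thus be purely inseparable over $Ku(i)$. So $Fu$ is $p$-closed.

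It follows that $v_F^p$ coarsens $u$ and has $p$-closed residue field. By Theorem \ref{main}, $\phi_p(F)$ is its valuation ring. Let
\[
\cO=\bigcap_F\bigl(\phi_p(F)\cap K\bigr),
\]
where $F$ runs over all such extensions. Quantifying over minimal polynomials shows that $\cO$ is $\emptyset$-definable. It contains $\cO_u$, so it is a valuation ring. It is comparable with $\cO_w$ because each $\phi_p(F)\cap K$ is. Finally, it is non-trivial because $v_{F_0}^p$ is.

\medskip
\emph{Case 2: There is no such valuation.} We first show that any two valuations $v_1,v_2$ which are henselian up to degree $n$ are comparable. Suppose not. The field $Kv_1$ has an irreducible separable polynomial $g$ of some degree $d$ with $2\le d\le n$. Weak approximation gives a monic $f$ of degree $d$ which reduces to $g$ at $v_1$ and to $X^{d-1}(X-1)$ at $v_2$. Then $f$ is irreducible and separable, and $v_2$ has more than one prolongation to $K[X]/(f)$. This is a contradiction.

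By Lemma \ref{sigma}(1), the valuation rings containing $\Sigma(K)$ thus form a chain. Their intersection is the ring $\cO_v$ of the finest valuation $v$ that is henselian up to degree $n$. In particular, $\cO_v\subseteq\cO_w$. We show that $\cO_v$ is $\emptyset$-definable.

The ring $\cO_v$ is the integral closure in $K$ of the ring generated by $\Sigma(K)$. For $r\geq1$, let $X_r$ be the set of roots in $K$ of those monic polynomials of degree at most $r$ whose coefficients are sums of at most $r$ products of at most $r$ elements of $\pm\Sigma(K)$. These sets are $\emptyset$-definable, satisfy $0\in X_r=-X_r$, contain $\Sigma(K)$, and have $\cO_v$ as their increasing union. By saturation, there is $r$ such that $X=X_r$ contains $x$ or $x^{-1}$ for every $x\in K^\times$. So Lemma \ref{gen} applies with $c=1$. In case (a) we are done.

In cases (b) and (c), put $k=Kv$ and note that $\Sigma(k)\subseteq\bar X$ by Lemma \ref{sigma}(3). Lemma \ref{sigma} then provides a non-trivial valuation or an archimedean absolute value on $k$ which extends uniquely to all separable extensions of degree at most $n$. In the first case, composing with $v$ contradicts the choice of $v$.

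In the second case, $k'\otimes_k\hat k$ is a field for every such extension $k'$. If $k'\neq k$, this forces $\hat k=\mathbb{R}$ and $k'=k(\sqrt{d})$ with $d<0$. For the same reason, the positive element $-d$ is a square in $k$. So $k'=k(i)$. Hence $k$ is almost closed, contrary to the assumption of Case 2.
\end{proof}

\end{document}
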